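\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\tPhi}{\tilde\Phi}
\newcommand{\bgamma}{\boldsymbol\gamma}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Assump}[Th]{Assumption}

\title{Sharp rates in the incompressible limit of an inhomogeneous model of tissue growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
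We consider a porous medium equation for tissue growth whose coefficients vary in space and time. We prove that its solutions converge to those of a Hele-Shaw problem as the exponent $m$ tends to infinity, with no structural condition on the coefficients. For data of bounded variation, the $L^1$ errors in the density and the pressure are $O(\sqrt{\log m/m})$ in general and $O(\log m/m)$ in a congested medium. For patches in a congested medium they are $O(1/m)$. The last two rates are optimal, even for constant coefficients, and the first is optimal up to the logarithm.
\end{abstract}

\section{Introduction}
This paper concerns the speed at which solutions of
\begin{equation}\label{eq:PME}
\partial_tu_m=\nabla\cdot\Big(\frac{u_m}{a}\nabla p_m\Big)+\frac{u_m}{a}\Phi(x,t,p_m),\qquad p_m=\frac m{m-1}\Big(\frac{u_m}{b}\Big)^{m-1},\qquad m\ge2,
\end{equation}
posed on $\R^d\times(0,\infty)$, approach their incompressible limit. Here $u_m$ is a cell density, $p_m$ is the pressure, and $\Phi$ is a growth rate that decreases with the pressure. The positive functions $a(x,t)$ and $b(x,t)$ describe the resistance of the medium and the packing density of the cells.

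Sulak and Turanova \cite{ST} proved that, as $m\to\infty$, the pair $(u_m,p_m)$ converges in space-time $L^1$ to a weak solution of the Hele-Shaw problem
\begin{equation}\label{eq:HS}
\partial_tu_\infty=\nabla\cdot\Big(\frac ba\nabla p_\infty\Big)+\frac{u_\infty}a\Phi(x,t,p_\infty),\qquad u_\infty\le b,\qquad (b-u_\infty)p_\infty=0,
\end{equation}
and that the limit obeys the complementarity relation
\begin{equation}\label{eq:compl}
p_\infty\Big(\nabla\cdot\Big(\frac ba\nabla p_\infty\Big)+\frac ba\Phi(x,t,p_\infty)-\partial_tb\Big)=0.
\end{equation}
Their argument is by compactness and gives no rate. It also requires two structural conditions, whose relaxation is left open in \cite{ST}. The first is that $d=1$, or $a$ and $b$ are radial, or $|\nabla(b/a)|$ is at most a small multiple of $1/|x|$ at infinity. The second is that $\inf\Delta\log(b/a)>-\lambda$, where $\partial_p\Phi\le-\lambda$.

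We remove both conditions and obtain convergence in stronger norms (Theorem \ref{th:conv}). We then estimate the error (Theorem \ref{th:rate}) and give corresponding lower bounds (Theorem \ref{th:sharp}). To our knowledge, the rates are new even when $a\equiv b\equiv1$ and $\Phi=\Phi(p)$.

\subsection{Notation and assumptions}
Fix $T>0$ and set
\[
Q_T=\R^d\times(0,T),\qquad \ell_m=\frac{\log m}m,\qquad \tPhi(x,t,p)=\Phi(x,t,p)-a\,\partial_t\log b.
\]
We often omit the arguments $x,t$. The letters $C,c$ stand for positive constants that do not depend on the exponent. In Sections \ref{s:basic} and \ref{s:stronger} they depend only on $d$, $T$, and the bounds in the assumptions below.

\begin{Assump}[Coefficients]\label{A:coef}
There is $\Lambda>0$ such that $1/\Lambda\le a,b\le\Lambda$ and the norms of $a$ and $b$ in $W^{2,\infty}(\R^d\times(0,\infty))$ are at most $\Lambda$. The function $\Phi$ is bounded and Lipschitz on $\R^d\times[0,\infty)\times[0,P]$ for each $P>0$, and $\partial_p\Phi\le-\lambda$ for some $\lambda>0$.
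\end{Assump}

\begin{Assump}[Initial data]\label{A:data}
The data $u_m^0\ge0$ are supported in a fixed ball $B_{R_0}$, their pressures are bounded by a fixed constant $P_0$, and $u_m^0\to u^0$ in $L^1(\R^d)$.
\end{Assump}

The next condition is needed only for the two faster rates.

\begin{Assump}[Congestion]\label{A:cong}
There is $c_0>0$ such that $\tPhi(x,t,0)\ge c_0$ for all $x,t$.
\end{Assump}

\begin{Rem}[Comparison of assumptions]
Besides the structural conditions, \cite{ST} assumes $a,b\in C^4$, $\Phi\in C^3$, $\Phi(x,t,p_M)=0$ for some $p_M>0$, and uniform bounds on $\nabla u_m^0$, $\nabla p_m^0$, $\Delta p_m^0$, and $\partial_tp_m^0$. These hypotheses imply Assumptions \ref{A:coef} and \ref{A:data} (with the bounds on $\Phi$ uniform in $x,t$, as in the proofs there), and they imply $u^0\in BV$. They also give $\Phi(x,t,0)\ge\lambda p_M$. In that setting, therefore, Assumption \ref{A:cong} is automatic when $\partial_tb\le0$, and in particular when $b=b(x)$.
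\end{Rem}

A \emph{weak solution} of \eqref{eq:PME} or \eqref{eq:HS} is a pair of nonnegative functions $u,p\in L^1\cap L^\infty(Q_T)$ that satisfies the stated pointwise relations almost everywhere, and for which
\begin{equation}\label{eq:weak}
\iint_{Q_T}u\,\partial_t\zeta-\frac ba\nabla w\cdot\nabla\zeta+\frac ua\Phi(p)\zeta=-\int_{\R^d}u^{\rm in}\,\zeta(\cdot,0)\quad\text{for all }\zeta\in C_c^\infty(\R^d\times[0,T)).
\end{equation}
Here $u^{\rm in}$ is the initial datum, $w=(u/b)^m$ for \eqref{eq:PME}, $w=p$ for \eqref{eq:HS}, and we require $w\in L^2(0,T;H^1(\R^d))$.

\subsection{Main results}

\begin{Th}[Convergence and complementarity relation]\label{th:conv}
Suppose Assumptions \ref{A:coef} and \ref{A:data} hold. Then \eqref{eq:PME} and \eqref{eq:HS} have unique weak solutions with data $u_m^0$ and $u^0$ respectively. As $m\to\infty$,
\[
u_m\to u_\infty\ \text{ in }C([0,T];L^1(\R^d)),\qquad p_m\to p_\infty\ \text{ in }L^2(0,T;H^1(\R^d)).
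\]
The limit satisfies \eqref{eq:compl} in the sense of distributions.
\end{Th}

We measure the errors by
\[
E_m^u=\sup_{0\le t\le T}\|u_m(t)-u_\infty(t)\|_{L^1(\R^d)},\qquad E_m^p=\|p_m-p_\infty\|_{L^1(Q_T)}.
\]

\begin{Th}[Rates of convergence]\label{th:rate}
Suppose Assumptions \ref{A:coef} and \ref{A:data} hold. Then
\[
E_m^u+E_m^p\le C\big(\|u_m^0-u^0\|_{L^1}+r_m\big)\qquad\text{for all }m\ge2,
\]
where one may take:
\begin{enumerate}[(i)]
\item $r_m=\sqrt{\log m/m}$, if $u^0\in BV(\R^d)$;
\item $r_m=\log m/m$, if $u^0\in BV(\R^d)$ and Assumption \ref{A:cong} holds;
\item $r_m=1/m$, if Assumption \ref{A:cong} holds and $u^0=b(\cdot,0)\one_\Omega$ for an open set $\Omega$ with $\log\dist(\cdot,\partial\Omega)\in L^1(\Omega)$, such as a bounded Lipschitz domain.
\end{enumerate}
\end{Th}

\begin{Th}[Lower bounds]\label{th:sharp}
The following hold in every dimension.
\begin{enumerate}[(i)]
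\item Let $a\equiv b\equiv1$, $T=1$, and $u_m^0=u^0=\one_{B_1}$. For any positive function $\delta(m)\to0$, there is $\Phi(t,p)$ satisfying Assumption \ref{A:coef} and $\Phi(t,0)\ge0$ such that $\min\{E_m^u,E_m^p\}\ge\delta(m)\,m^{-1/2}$ along a sequence $m\to\infty$.
\item Let $a\equiv b\equiv1$, $T=1$, and $\Phi=1-p$. There is $u^0\in C_c^2(\R^d)$ with $0\le u^0\le1/2$ such that, if $u_m^0=u^0$, then $E_m^u\ge c\log m/m$ for all large $m$.
\item Under Assumptions \ref{A:coef} and \ref{A:data}, if $p_\infty\not\equiv0$, then $E_m^u\ge c/m$ for all large $m$.
\end{enumerate}
\end{Th}

\begin{Rem}[What is sharp]
Parts (ii) and (iii) of Theorem \ref{th:rate} are thus optimal, and both fail if $c_0=0$ is allowed. In part (i) the exponent $1/2$ is optimal under Assumption \ref{A:coef}. We do not know whether the factor $\sqrt{\log m}$ there can be removed, nor the best exponent for smoother coefficients without congestion.
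\end{Rem}

\subsection{Strategy of proof}
We compare solutions with exponents $m\ll n$ directly in $L^1$. To do so, we transform the normalized density $v=u_m/b$ into an approximate solution of the equation with exponent $n$. The transformation leaves two main errors. One is a second space derivative of a quantity of size $m^{-5}$, and it becomes negligible after averaging over small translations. The other is a time derivative of a quantity of size $\ell_m$. Averaging over time shifts of length $\ep$ bounds its effect by $\ep+\ell_m/\ep$, which gives the general rate.

Under Assumption \ref{A:cong} we prove a pointwise Aronson-B\'enilan estimate. It makes $v$ almost monotone in time, so that the second error costs only $\ell_m$. For patches, the same estimate shows that $p_m$ is nearly a subsolution for every larger exponent. This gives a one-sided bound of order $1/m$, and the mass balance supplies the other side.

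\subsection{Literature review}
The homogeneous limit is due to Perthame, Quir\'os, and V\'azquez \cite{PQV}. Among its many extensions are \cite{GKM} for sources of variable sign, \cite{DS} for drifts, and Chu's work \cite{Chu} for a variable packing density with $a\equiv1$. Convergence of free boundaries is studied in \cite{TZ}.

Rates have been obtained for equations with drift whose source is absent or independent of the pressure. Alexander, Kim, and Yao \cite{AKY} found the rate $m^{-1/24}$ in the Wasserstein distance, which David, M\'esz\'aros, and Santambrogio \cite{DMS} improved to $m^{-1/2}$; see also \cite{CGS}. David, D\k{e}biec, and Perthame \cite{DDP} proved the rates $m^{-1/2}$ in $\dot H^{-1}$ and $m^{-1/4}$ in $L^{4/3}$ for the density, hence $m^{-1/4}$ in $L^1$ for compactly supported solutions. The rate $1/m$ is known for stationary states in a confining potential \cite{DMS,PS}. Since \eqref{eq:PME} has no drift, our theorems do not contain these results. Lipschitz dependence on a finite exponent is proved in \cite{DGM}.

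Several of our tools are adapted from earlier work. Averaging over translations is Kuznetsov's method \cite{Kuz}, which was used for degenerate diffusions in \cite{CG,CK}. Proposition \ref{prop:AB} is modeled on the refined Aronson-B\'enilan estimate of \cite{Chu}, where $a\equiv1$ and the source does not depend on $p$. Uniqueness is proved by duality, following \cite{PQV}. The idea of deriving \eqref{eq:compl} without second-order estimates appears in \cite{GKM,LX,David}.

\subsection{Outline}
Section \ref{s:basic} contains the $L^1$ theory for a fixed exponent, together with uniqueness. In Section \ref{s:stronger} we prove the Aronson-B\'enilan estimate and compare different exponents. Theorems \ref{th:conv} and \ref{th:rate} are proved in Section \ref{s:main}, and Theorem \ref{th:sharp} in Section \ref{s:sharp}.

\section{Basic estimates}\label{s:basic}
Assumption \ref{A:coef} is in force from now on. We write
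\[
K=b/a,\qquad\bgamma=\nabla\log K,\qquad L=\nabla\cdot(K\nabla\,\cdot\,),\qquad\cL=K^{-1}L=\Delta+\bgamma\cdot\nabla.
\]
The normalized density $v=u/b$ and its pressure $p$ are related by $v=\beta_m(p):=(\frac{m-1}mp)^{1/(m-1)}$. Equation \eqref{eq:PME} says that the residual
\[
\cR_m[v]:=b\,\partial_tv-Lv^m-Kv\,\tPhi(p)
\]
vanishes. Wherever $p>0$, a direct computation gives
\begin{equation}\label{eq:respress}
\cR_m[\beta_m(p)]=K\beta_m(p)\Big(\frac{a\,\partial_tp-|\nabla p|^2}{(m-1)p}-\omega\Big),\qquad\omega:=\cL p+\tPhi(p).
\end{equation}
We have $v^m=\frac{m-1}mvp$, and $s^{m-1}(1-s)\le1/m$ on $[0,1]$. Hence, for $p$ in a bounded interval,
\begin{equation}\label{eq:elem}
(v-1)_++p|1-v|+|p-v^m|\le C/m.
\end{equation}

We will work on a large torus. Set
\begin{gather*}
\Phi_0=\sup|\tPhi(\cdot,\cdot,0)|,\qquad P=P_0+2+\Phi_0/\lambda,\qquad\kappa=1+\|\bgamma\|_\infty+\Phi_0,\\
c_*=2\Lambda P\kappa,\qquad R_1=R_0+2+c_*(T+1),
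\end{gather*}
and note that $\tPhi(P)\le-2\lambda$. In each space coordinate, compose $a,b,\Phi$ with a smooth $1$-Lipschitz function of period $4(R_1+2)$ that is the identity on $[-R_1-1,R_1+1]$. The new coefficients are defined on a torus $\T$ and agree with the old ones on $B_{R_1+1}$. They satisfy the same assumptions, and only the bounds on second derivatives can increase. Except in Lemma \ref{lem:unique}, we use these coefficients and integrate over $\T$.

Let $v^0$ be smooth on $\T$, with $0<v^0\le\beta_m(P)$. The maximum principle gives the a priori bounds $e^{-Ct}\min v^0\le v\le\beta_m(P)$ for $\cR_m[v]=0$, and in this range the equation is uniformly parabolic. By \cite[Chapter V]{LSU}, it has a solution with datum $v^0$ on $\T\times[0,T+1]$ such that $\partial_tv$ and $D^2v$ are H\"older continuous. We call these solutions \emph{classical}. Testing the equation with $v^m$ yields
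\begin{equation}\label{eq:gradw}
\int_0^{T+1}\!\!\int|\nabla v^m|^2\le C,
\end{equation}
and integrating the pressure equation $b\,\partial_tp=K|\nabla p|^2+(m-1)Kp\,\omega$ yields
\begin{equation}\label{eq:energy}
\frac d{dt}\int bp+(m-2)\int K|\nabla p|^2=\int p\,\partial_tb+(m-1)\int Kp\,\tPhi(p).
\end{equation}

\begin{Lemma}[$L^1$ inequality]\label{lem:L1}
Let $v_1,v_2\ge0$ be continuous on $\T\times[0,t]$, with $\partial_tv_i$ and $D^2(v_i^m)$ in $L^1$. Then, with $\lambda'=\lambda/\Lambda^2$ and a constant $C_1$ independent of $m$,
\begin{multline}\label{eq:L1}
e^{-C_1t}\int b(v_1-v_2)_+(t)+\lambda'\int_0^t\!\!\int e^{-C_1s}(v_1^m-v_2^m)_+\\
\le\int b(v_1-v_2)_+(0)+\int_0^t\!\!\int e^{-C_1s}\,\one_{\{v_1>v_2\}}\big(\cR_m[v_1]-\cR_m[v_2]\big).
\end{multline}
The same holds with $|\cdot|$ in place of $(\cdot)_+$ and $\sgn(v_1-v_2)$ in place of $\one_{\{v_1>v_2\}}$.
\end{Lemma}

\begin{proof}
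Put $z=v_1^m-v_2^m$. For smooth, bounded, nondecreasing $S$ we have $\int S(z)Lz\le0$, by mollifying $z$ and integrating by parts. Therefore $\int_{\{v_1>v_2\}}Lz\le0$. On $\{v_1>v_2\}$ we have $z=\int_{p_2}^{p_1}\beta_m\le v_1(p_1-p_2)$, and so
\[
v_1\tPhi(p_1)-v_2\tPhi(p_2)\le\Phi_0(v_1-v_2)-\lambda z.
\]
Multiplying the difference of the residuals by $e^{-C_1s}\one_{\{v_1>v_2\}}$ and integrating gives \eqref{eq:L1}. For the last statement, exchange $v_1$ and $v_2$ and add.
\end{proof}

If $v$ has exponent $m$ and $V$ has exponent $n$, we write
\[
\cD(v,V)=\sup_{0\le t\le T}\|v(t)-V(t)\|_{L^1(\T)}+\|v^m-V^n\|_{L^1(\T\times(0,T))}.
\]
By Lemma \ref{lem:L1}, classical solutions with the same exponent satisfy
\begin{equation}\label{eq:stab}
\cD(v_1,v_2)\le C\|v_1(0)-v_2(0)\|_{L^1}.
\end{equation}
Each measurable datum $0\le v^0\le\beta_m(P)$ therefore determines a solution on $\T$ as a $\cD$-limit of classical ones. The bound \eqref{eq:stab} passes to these limits, as does \eqref{eq:gradw} on $(0,T)$.

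\begin{Lemma}[Uniform support]\label{lem:support}
If $0\le v^0\le\beta_m(P)\one_{B_{R_0+1}}$, then the corresponding solution $v$ is supported in $\overline B_{R_1}$. Consequently $bv$, extended by zero, is a weak solution of \eqref{eq:PME} on $Q_T$ with $p\le P$.
\end{Lemma}

\begin{proof}
Let $f(s)=P\big(1-(1-\kappa s)_+^2\big)_+$ and $Z=f(R_0+2+c_*t-|x|)$. Then $Z=P$ on $B_{R_0+1}$ and $Z=0$ outside $B_{R_1}$. Where $0<Z<P$ we have $0\le f'\le2P\kappa$ and $f''=-2P\kappa^2$. There,
\[
\cL Z\le f''+\|\bgamma\|_\infty f'\le-\Phi_0,\qquad a\,\partial_tZ-|\nabla Z|^2=f'(ac_*-f')\ge0.
\]
By \eqref{eq:respress} and $\tPhi(P)\le0$, it follows that $\cR_m[\beta_m(Z)]\ge0$ almost everywhere. Since $Z$ vanishes linearly at the edge of its support, $\beta_m(Z)$ has the regularity required in Lemma \ref{lem:L1}. Applying \eqref{eq:L1} to the classical approximations of $v$ and to $\beta_m(Z)$, and passing to the limit, gives $v\le\beta_m(Z)$.
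\end{proof}

For $\sigma=(h,\tau)\in\R^d\times[0,1]$, we denote $V^\sigma(x,t)=V(x+h,t+\tau)$.

\begin{Lemma}[Translations]\label{lem:shift}
Let $V$ be a classical solution with exponent $n$, and let $N=1+\|\nabla_{x,t}V(0)\|_{L^1}$. Then $\|\nabla_{x,t}V(t)\|_{L^1}\le CN$ for $t\le T+1$, and
\[
\cD(V^\sigma,V)+\|\cR_n[V^\sigma]\|_{L^1(\T\times(0,T))}\le CN|\sigma|.
\]
\end{Lemma}

\begin{proof}
After division by $K$, the equation reads $a\,\partial_tV=\Delta V^n+\bgamma\cdot\nabla V^n+V\tPhi$. The Laplacian commutes with translations, and $a,\bgamma,\tPhi$ are Lipschitz. Thus
\begin{equation}\label{eq:shiftres}
|\cR_n[V^\sigma]|\le C|\sigma|\big(1+|\partial_tV|+|\nabla V^n|\big)^\sigma,
\end{equation}
where the superscript on the right again denotes translation. Apply Lemma \ref{lem:L1} to $V^\sigma$ and $V$, divide by $|\sigma|$, and let $\sigma\to0$ along each coordinate axis. Using \eqref{eq:gradw}, we find for $t<T+1$ that
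\[
\|\nabla_{x,t}V(t)\|_{L^1}+\int_0^t\|\nabla_{x,t}V^n\|_{L^1}\le CN+C\int_0^t\|\partial_tV\|_{L^1}.
\]
By Gronwall's inequality the left side is at most $CN$. Together with \eqref{eq:shiftres}, this proves the lemma.
\end{proof}

\begin{Lemma}[Uniqueness]\label{lem:unique}
Each of \eqref{eq:PME} and \eqref{eq:HS} has at most one weak solution on $Q_T$ with a given initial datum.
\end{Lemma}

\begin{proof}
Given two solutions, let $y=u_1-u_2$ and $z=w_1-w_2$, with $w_i$ as in \eqref{eq:weak}. Then $yz\ge0$ and
\begin{equation}\label{eq:diff}
\partial_ty=Lz+Ay-Bz,\qquad y(0)=0,
\end{equation}
for bounded functions $A$ and $B\ge0$. Indeed, for \eqref{eq:PME} the source is locally Lipschitz in $u$, and we take $B=0$. For \eqref{eq:HS} we take $A=\Phi(p_1)/a$ and $B=\frac{u_2}a\frac{\Phi(p_2)-\Phi(p_1)}{p_1-p_2}$, with $B=0$ where $p_1=p_2$.

Choose uniformly bounded $A_k,B_k\in C_c^\infty(Q_T)$, with $B_k\ge0$, converging to $A,B$ almost everywhere. Put $L_k=L-B_k$ and fix $\zeta\in C_c^\infty(Q_T)$. For a smooth bounded function $\mu$ with bounded derivatives and $\inf\mu>0$, let $\psi$ solve
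\[
\partial_t\psi+\mu L_k\psi+A_k\psi=\zeta,\qquad\psi(T)=0.
\]
Then $\psi,\partial_t\psi,D^2\psi\in L^2(Q_T)$, and the maximum principle bounds $|\psi|$ independently of $\mu$ and $k$. Let $e(t)=\int K|\nabla\psi|^2+B_k\psi^2$. Multiplying the equation by $L_k\psi$ and integrating by parts gives
\[
-\tfrac12e'+\int\mu|L_k\psi|^2\le C_k(1+e),
\]
with $C_k$ independent of $\mu$. Since $e(T)=0$, we obtain $\iint\mu|L_k\psi|^2\le C_k$ after enlarging $C_k$. Testing \eqref{eq:diff} with $\psi$ now yields
\[
\Big|\iint y\zeta\Big|\le C_k\Big(\iint\frac{(z-\mu y)^2}\mu\Big)^{1/2}+C\iint|A-A_k||y|+|B-B_k||z|.
\]
By mollification and dominated convergence, this also holds for $\mu=(|z|+\ep)/(|y|+\ep)$. For this choice, $yz\ge0$ gives
\[
\frac{(z-\mu y)^2}\mu=\frac{\ep^2(z-y)^2}{(|y|+\ep)(|z|+\ep)}\le\ep(|y|+|z|).
\]
Letting $\ep\to0$ and then $k\to\infty$ shows that $y=0$. Hence $Lz=Bz$, and testing with $z$ shows that $z=0$.
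\end{proof}

\section{Stronger estimates}\label{s:stronger}

\subsection{A pointwise Aronson-B\'enilan estimate}
Recall the quantity $\omega$ defined in \eqref{eq:respress}.

\begin{Prop}[Pointwise AB estimate]\label{prop:AB}
Suppose Assumption \ref{A:cong} holds. There are constants $m_0$ and $C$ such that every classical solution with $m\ge m_0$ and $\omega(\cdot,0)>0$ satisfies
\[
\omega\ge-C/m\qquad\text{and}\qquad\partial_tv\ge-C/m.
\]
\end{Prop}

\begin{proof}
With $\alpha=1/a$, the pressure equation is
\[
\partial_tp=\alpha|\nabla p|^2+z,\qquad z:=(m-1)\alpha p\,\omega.
\]
We may assume that $a,\bgamma,\tPhi$, and hence $p$, are smooth. Indeed, mollifying these three coefficients preserves the bounds used below, with $c_0/2$ in place of $c_0$, and by Schauder estimates the resulting $p$ and $\omega$ converge uniformly.

We first derive a differential inequality for $\omega$. We have
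\[
\partial_t\omega=\cL(\alpha|\nabla p|^2)+\cL z+\partial_t\bgamma\cdot\nabla p+\tPhi_t+\tPhi_p\,(\alpha|\nabla p|^2+z).
\]
Expanding the first term and using Young's inequality gives
\begin{align*}
\cL(\alpha|\nabla p|^2)&=2\alpha\big(|D^2p|^2+\nabla p\cdot\nabla\cL p-\nabla p\cdot D\bgamma\,\nabla p\big)+4\nabla\alpha\cdot D^2p\,\nabla p+|\nabla p|^2\cL\alpha\\
&\ge2\alpha\nabla p\cdot\nabla\cL p-C|\nabla p|^2.
\end{align*}
Since $\cL p=\omega-\tPhi(p)$, the operator $X=\partial_t-2\alpha\nabla p\cdot\nabla$ satisfies
\begin{equation}\label{eq:omega}
X\omega\ge\cL z+\tPhi_pz-C_2(1+|\nabla p|^2).
\end{equation}

Next we choose a barrier. For $H(p)=1-e^{-\nu p}$ we have
\[
H'\tPhi+\lambda H=\lambda+e^{-\nu p}(\nu\tPhi-\lambda).
\]
There is $p_*>0$ such that $\tPhi\ge c_0/4$ for $p\le p_*$. For large $\nu$, the last term is therefore nonnegative on $[0,p_*]$ and at least $-\lambda/2$ on $[p_*,P]$. Fix such a $\nu$. As $-H''\ge\nu^2e^{-\nu P}$, there is $c_1>0$ with
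\begin{equation}\label{eq:H}
H'\tPhi+\lambda H-H''|\nabla p|^2\ge c_1(1+|\nabla p|^2).
\end{equation}

Let $M=2C_2/c_1$. We claim that $z+MH(p)>0$ if $m$ is large. This holds at $t=0$. If it fails later, consider a zero at the first time one occurs. At that point $z=-MH<0$, so $\omega<0$, and
\[
\cL z\ge-M\cL H(p)=-M\big(H'(\omega-\tPhi)+H''|\nabla p|^2\big),\qquad\tPhi_pz\ge M\lambda H.
\]
Then \eqref{eq:omega} and \eqref{eq:H} give $X\omega\ge C_2(1+|\nabla p|^2)$.

On the other hand, let $J(p)=H(p)/p$, which is decreasing and bounded by $\nu$. The function $\omega+\frac M{m-1}aJ(p)$ is a positive multiple of $z+MH(p)$, so it has a first zero at the same point. There $Xp=z-\alpha|\nabla p|^2\le0$, and hence
\[
X\omega\le-\frac M{m-1}\big(J\,Xa+aJ'\,Xp\big)\le\frac{C}{m-1}(1+|\nabla p|^2).
\]
For large $m$ this is a contradiction, which proves the claim.

It follows that $z\ge-M\nu p$, and thus $\omega\ge-C/m$. Finally, $\partial_tv=\frac{v\,\partial_tp}{(m-1)p}\ge\alpha v\omega\ge-C/m$.
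\end{proof}

\subsection{Comparison of two exponents}

\begin{Prop}[General data]\label{prop:two}
For each $m\ge2$ there is $n_0(m)>m$ with the following property. Let $v$ and $V$ be classical solutions with exponents $m$ and $n\ge n_0(m)$, and let $N=1+\|\nabla_{x,t}V(0)\|_{L^1}$. Then
\[
\cD(v,V)\le C\|v(0)-V(0)\|_{L^1}+CN\sqrt{\ell_m}.
\]
If $v$ satisfies the hypotheses of Proposition \ref{prop:AB}, then $\sqrt{\ell_m}$ may be replaced by $\ell_m$.
\end{Prop}

The proof relies on a change of density, which we construct first. Set $\theta=\theta_m=m^{-5/m}$, so that $\theta^m=m^{-5}$, $\theta\ge c$, and $0<1-\theta\le5\ell_m$.

\begin{Lemma}[Change of density]\label{lem:Gamma}
For $n$ large enough, depending on $m$, there are a number $k>0$, an increasing bijection $\Gamma$ of $[0,\infty)$, and nondecreasing functions $g,G\ge0$, all three locally $C^{1,1}$, such that
\begin{equation}\label{eq:Gamma}
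\Gamma(s)=k\big(s-g(s)\big),\qquad\Gamma(s)^n=k\big(s^m-G(s)\big).
\end{equation}
Moreover, $|k-1|\le C\ell_m$, $G\le m^{-5}$, $g'\le1$, and $g\le C\ell_m$ on $[0,\beta_m(P)]$.
\end{Lemma}

\begin{proof}
Define $k$ by $n(k\theta)^{n-1}=m\theta^{m-1}$. Then $k\to1/\theta$ as $n\to\infty$, so $|k-1|\le C\ell_m$ for large $n$. Let
\[
G(s)=s^m-k^{n-1}s^n\quad\text{for }s\le\theta,\qquad G(s)=(1-m/n)\theta^m\quad\text{for }s\ge\theta.
\]
The two formulas agree at $\theta$, and $G'(s)=ms^{m-1}(1-(s/\theta)^{n-m})_+$. Thus $G$ has the stated properties. Define $\Gamma$ and then $g$ by \eqref{eq:Gamma}.

On $[0,\theta]$ we have $\Gamma(s)=ks$ and $g=0$. For $s\ge\theta$ we have $s^m-G(s)\ge\frac mns^m$, so
\[
0<\frac{s\,\Gamma'(s)}{\Gamma(s)}=\frac{ms^m}{n(s^m-G(s))}\le1.
\]
Hence $\Gamma(s)/s$ is nonincreasing and $0<\Gamma'\le\Gamma/s\le k$. This gives $0\le g'\le1$ and $g(s)\le(s-\theta)_+$. The last bound now follows from \eqref{eq:elem}.
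\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
We regard $\hat v=\Gamma(v)$ as a density with exponent $n$, and denote its pressure by $\hat p$. Lemma \ref{lem:Gamma} and \eqref{eq:elem} give
\begin{equation}\label{eq:close}
|\hat v-v|+|\hat v^n-v^m|+|\hat p-p|\le C\ell_m.
\end{equation}
By \eqref{eq:Gamma} and $\cR_m[v]=0$,
\[
\cR_n[\hat v]=kLG(v)-kb\,\partial_tg(v)+K\big(kv\tPhi(p)-\hat v\tPhi(\hat p)\big),
\]
and the last term is at most $C\ell_m$ in absolute value.

Let $\rho$ be a standard mollifier on $\T$ at scale $1/m$. For $\ep\in[1/m,1]$, let $\eta$ be a smooth probability density supported in $(0,\ep)$ with $\|\eta'\|_{L^1}\le C/\ep$. Apply the second form of Lemma \ref{lem:L1}, with exponent $n$, to $\hat v$ and $V^{(h,\tau)}$, and integrate the result against $\rho(h)\eta(\tau)$. By Lemma \ref{lem:shift} and \eqref{eq:close},
\begin{equation}\label{eq:kuz}
\cD(v,V)\le C\Big(\|v(0)-V(0)\|_{L^1}+\ell_m+N\ep+\sup_{0\le t\le T}\big(I_1(t)+I_2(t)\big)\Big),
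\end{equation}
where $I_1$ and $I_2$ come from the first two terms of $\cR_n[\hat v]$. To write them out, substitute $y=x+h$ and $s'=s+\tau$, and set
\[
v=v(x,s),\qquad\xi=\Gamma^{-1}(V(y,s')),\qquad\varphi=e^{-C_1s}\rho(y-x)\eta(s'-s).
\]
With integration over $x,y\in\T$, $s\in(0,t)$, and $s'\in(0,T+1)$,
\[
I_1(t)=\int\varphi\,\sgn(v-\xi)\,L_xG(v),\qquad I_2(t)=-\int b\varphi\,\sgn(v-\xi)\,\partial_sg(v).
\]

For $F=g$ or $F=G$, let $[F]=|F(v)-F(\xi)|-F(\xi)$, so that $|[F]|\le F(v)$. The function $\xi$ does not depend on $(x,s)$, and $g,G$ are nondecreasing. Therefore
\[
\sgn(v-\xi)\,\partial_sg(v)=\partial_s[g],\qquad\sgn(v-\xi)\,L_xG(v)\le L_x[G]
\]
in the sense of distributions. The inequality follows by letting a smooth, odd, nondecreasing function $S$ tend to $\sgn$ in the identity
\[
L_x\int_\xi^vS(r-\xi)G'(r)\,dr=S(v-\xi)L_xG(v)+S'(v-\xi)G'(v)K|\nabla v|^2.
\]
Integrating by parts in $x$ for $I_1$, and in $s$ for $I_2$, we obtain
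\[
I_1(t)\le m^{-5}\int|L_x\varphi|\le Cm^{-3},\qquad I_2(t)\le C\ell_m\Big(1+\int|\partial_s(b\varphi)|\Big)\le\frac{C\ell_m}\ep.
\]
The choice $\ep=\sqrt{\ell_m}$ in \eqref{eq:kuz} proves the first assertion.

If Proposition \ref{prop:AB} applies, then $\partial_tg(v)\ge-C/m$, because $0\le g'\le1$. Consequently,
\[
|I_2(t)|\le C\int_0^T\!\!\int|\partial_tg(v)|\le C\int_0^T\!\!\int\Big(\partial_tg(v)+\frac Cm\Big)\le C\ell_m.
\]
The choice $\ep=1/m$ proves the second assertion.
\end{proof}

The logarithm disappears when the two solutions start from the same pressure.

\begin{Prop}[Equal initial pressures]\label{prop:patch}
Let $v$ satisfy the hypotheses of Proposition \ref{prop:AB}, and let $V$ be the classical solution with exponent $n>m$ and the same initial pressure. Then
\[
\cD(v,V)\le C\|v(0)-V(0)\|_{L^1}+C/m.
\]
\end{Prop}

\begin{proof}
Let $p,q$ be the pressures of $v,V$, and put $\hat v=\beta_n(p)$. Then $\hat v(0)=V(0)$. By \eqref{eq:respress} and Proposition \ref{prop:AB},
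\[
\cR_n[\hat v]=-\frac{n-m}{n-1}K\hat v\,\omega\le\frac Cm.
\]
We also have $v\le\hat v+C/m$. Indeed, $\beta_m\le\beta_n$ on $[0,1]$, and both functions equal $1+O(1/m)$ on $[1,P]$. Hence \eqref{eq:L1}, applied to $\hat v$ and $V$, and \eqref{eq:elem} give
\begin{equation}\label{eq:oneside}
\sup_{t\le T}\int(v-V)_++\int_0^T\!\!\int(p-q)_+\le\frac Cm.
\end{equation}
For the other side we integrate the two equations. Since $V(q-p)_+\ge(q-p)_+-C/n$ by \eqref{eq:elem},
\begin{align*}
\frac d{dt}\int b(V-v)&=\int K\Phi(p)(V-v)+\int KV\big(\Phi(q)-\Phi(p)\big)\\
&\le C\int|V-v|+C\int(p-q)_+-\lambda'\int(q-p)_++\frac Cn.
\end{align*}
Integrate in time, and use $|V-v|=(V-v)+2(v-V)_+$ together with \eqref{eq:oneside}. This yields
\[
\int b|V-v|(t)+\lambda'\int_0^t\!\!\int|p-q|\le C\|v(0)-V(0)\|_{L^1}+\frac Cm+C\int_0^t\!\!\int|V-v|.
\]
Gronwall's inequality and \eqref{eq:elem} finish the proof.
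\end{proof}

\section{Proof of the main results}\label{s:main}
By Lemmas \ref{lem:support} and \ref{lem:unique}, equation \eqref{eq:PME} has a unique weak solution $u_m=bv_m$, where $v_m$ is the solution on $\T$ with datum $v_m^0=u_m^0/b(\cdot,0)$. We put $v^0=u^0/b(\cdot,0)$, which takes values in $[0,1]$ by \eqref{eq:elem}. The solutions are uniformly bounded and have a common compact support, so it suffices to consider large $m$.

\begin{proof}[Proof of Theorem \ref{th:conv}]
We first show that $(v_m)$ is Cauchy for $\cD$. Let $f\in BV(\T)$ with $0\le f\le1$, and let $N_f=1+|Df|(\T)$. With $\rho$ the mollifier at scale $1/m$, set
\[
f_m=\theta_m\Big(\big(1-\tfrac1m\big)\rho*f+\tfrac1m\Big).
\]
Then $0<f_m\le\theta_m$, $\|f_m-f\|_{L^1}\le CN_f\ell_m$, and $\|\nabla f_m\|_{L^1}\le N_f$. Since $|\nabla f_m|\le Cm$ and $|D^2f_m|\le Cm^2$, we also have
\[
\|f_m^{m-1}\|_{C^2}+\|f_m^m\|_{C^2}\le Cm^4\theta_m^{m-3}\le C/m.
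\]
The classical solution $\tilde v_m$ with exponent $m$ and datum $f_m$ therefore satisfies $|\partial_t\tilde v_m(0)|\le C$. Under Assumption \ref{A:cong}, it also satisfies $\omega(\cdot,0)\ge c_0-C/m>0$.

Apply Proposition \ref{prop:two} to $\tilde v_m$ and $\tilde v_n$, and use \eqref{eq:stab} to return to $v_m$ and $v_n$. For $n\ge n_0(m)$ we obtain
\begin{equation}\label{eq:cauchy}
\cD(v_m,v_n)\le C\big(\|v_m^0-f\|_{L^1}+\|v_n^0-f\|_{L^1}+N_f\,r_m\big).
\end{equation}
Here $r_m=\sqrt{\ell_m}$ in general, $r_m=\ell_m$ under Assumption \ref{A:cong}, and $C$ does not depend on $f$. Hence
\[
\limsup_{m\to\infty}\,\limsup_{n\to\infty}\cD(v_m,v_n)\le C\|v^0-f\|_{L^1}.
\]
The right side can be made arbitrarily small, so the triangle inequality shows that $(v_m)$ is Cauchy.

Thus $v_m\to v_\infty$ in $C([0,T];L^1)$ and $v_m^m\to p_\infty$ in $L^1$, for some $v_\infty$ and $p_\infty$ supported in $\overline B_{R_1}$. By \eqref{eq:elem} and the uniform bounds, $p_m\to p_\infty$ in $L^2$, $v_\infty\le1$, and $(1-v_\infty)p_\infty=0$. By \eqref{eq:gradw}, $\nabla v_m^m\rightharpoonup\nabla p_\infty$ in $L^2$. Passing to the limit in \eqref{eq:weak} shows that $u_\infty=bv_\infty$ and $p_\infty$ solve \eqref{eq:HS}. This solution is unique by Lemma \ref{lem:unique}.

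We turn to \eqref{eq:compl}. Since $b$ is Lipschitz, $\partial_tv_\infty\in L^2(0,T;H^{-1})$ and
\[
b\,\partial_tv_\infty=Lp_\infty+Kv_\infty\tPhi(p_\infty).
\]
Let $0\le\zeta\in C_c^\infty(Q_T)$. We have $v_\infty\le1$, with equality on $\{p_\infty>0\}$. So, for small $\tau$ of either sign,
\[
\iint\big(v_\infty(x,t+\tau)-v_\infty(x,t)\big)\,(b\zeta p_\infty)(x,t)\le0.
\]
Dividing by $\tau$ and letting $\tau\to0$ from each side gives $\langle\partial_tv_\infty,b\zeta p_\infty\rangle=0$. In other words,
\begin{equation}\label{eq:complweak}
\iint K\nabla p_\infty\cdot\nabla(\zeta p_\infty)=\iint\zeta Kp_\infty\tPhi(p_\infty).
\end{equation}
By linearity this holds for every test function $\zeta$, which is \eqref{eq:compl}.

Finally, \eqref{eq:energy} for the classical approximations of $v_m$, together with lower semicontinuity, gives
\[
\iint K|\nabla p_m|^2\le\iint Kp_m\tPhi(p_m)+\frac Cm.
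\]
The right side tends to $\iint Kp_\infty\tPhi(p_\infty)$. This equals $\iint K|\nabla p_\infty|^2$, as we see by letting $\zeta=\zeta(t)$ increase to $1$ in \eqref{eq:complweak}. Therefore $\nabla p_m\rightharpoonup\nabla p_\infty$ with convergence of the weighted $L^2$ norms, and the convergence is strong.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rate}]
For (i) and (ii), take $f=v^0$ in \eqref{eq:cauchy}, let $n\to\infty$, and use \eqref{eq:elem}.

For (iii), let $\varrho$ be the regularized distance to $\R^d\setminus\Omega$ \cite[Chapter VI, Theorem 2]{Stein}. In $\Omega$ it is smooth, comparable to $\dist(\cdot,\partial\Omega)$, and satisfies $|\nabla\varrho|+\varrho|D^2\varrho|\le C$. Thus $q=c\varrho^3$, extended by zero, belongs to $C^2$. Fix $c$ so small that $q\le1/2$ and $\cL q+\tPhi(q)\ge c_0/2$ at $t=0$. The hypothesis on $\Omega$ gives
\[
\|\beta_m(q)-\one_\Omega\|_{L^1}\le\frac1{m-1}\int_\Omega|\log(q/2)|\le\frac Cm.
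\]
Apply Proposition \ref{prop:patch} with smooth positive initial pressures that converge to $q$ in $C^2$. Together with \eqref{eq:stab}, this yields, for $n>m\ge m_0$,
\[
\cD(v_m,v_n)\le C\big(\|v_m^0-\one_\Omega\|_{L^1}+\|v_n^0-\one_\Omega\|_{L^1}+1/m\big).
\]
Letting $n\to\infty$ and using \eqref{eq:elem} completes the proof.
\end{proof}

\section{Proof of the lower bounds}\label{s:sharp}

\begin{proof}[Proof of Theorem \ref{th:sharp}(i)]
We switch the growth on and off on the time scale $m^{-1/2}$. The limiting pressure follows these changes instantly, whereas $p_m$ cannot.

For $j\ge1$, let $I_j=[2^{-j},2^{1-j}]$. Let $\eta_j\le2^{-j}$ be a decreasing sequence of powers of $1/2$, to be chosen. For $t\in I_j$ define
\begin{gather*}
\mu(t)=\eta_j\big(\sin(2\pi t/\eta_j)\big)_+,\qquad\chi(t)=\big(-\sin(2\pi t/\eta_j)\big)_+,\\
\Phi(t,p)=\mu(t)-p-\chi(t)\min\{p,\eta_j\}.
\end{gather*}
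At all other times set $\Phi=-p$. Assumption \ref{A:coef} holds with bounds that do not depend on $(\eta_j)$, so the constants below depend neither on $j$ nor on this sequence.

The limit is explicit. Let $Y(|x|)$ be the radial solution of $\Delta Y=Y$ with $Y(0)=1$; it satisfies $0\le Y'\le Y$. Let $r'=\mu\,Y'(r)/Y(r)$ with $r(0)=1$. Since $\mu\chi=0$, the pair
\[
u_\infty=\one_{B_{r(t)}},\qquad p_\infty=\mu(t)\Big(1-\frac{Y(|x|)}{Y(r(t))}\Big)_+
\]
solves \eqref{eq:HS}. Fix $j$, and write $\eta=\eta_j$, $m=\eta^{-2}$, and $\iint$ for the integral over $\R^d\times I_j$. As $r\ge1$, we have
\begin{equation}\label{eq:plimit}
\chi p_\infty=0,\qquad\iint p_\infty\ge c\,2^{-j}m^{-1/2}.
\end{equation}

Let $(u,p)$ solve \eqref{eq:PME} with datum $\beta_m(\eta)\one_{B_1}$, and let $e^u,e^p$ be its errors, defined like $E_m^u,E_m^p$. Since $0\le1-\beta_m(\eta)\le C\ell_m$, \eqref{eq:stab} and \eqref{eq:elem} give
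\begin{equation}\label{eq:aux}
|e^u-E_m^u|+|e^p-E_m^p|\le C\ell_m.
\end{equation}
For $t\le2^{1-j}$ we have $\Phi(t,p)\le\eta-p$. On this interval, comparison with a constant gives $p\le\eta$, and hence $u\le1$. Moreover, by \eqref{eq:energy} and approximation, $y(t)=\int p(t)$ satisfies
\[
y(t)\le e^{m\eta(t-s)}y(s)\le e^2y(s)\qquad\text{for }s,t\in I_j\text{ with }0\le t-s\le2\eta.
\]
Divide $I_j$ into periods of length $\eta$, on each of which $\chi$ has integral $\eta/\pi$. The integral of $y$ over the first period is at most $C\eta^2=C/m$. Over any later period, it is at most $\pi e^2$ times the integral of $\chi y$ over the preceding one. Therefore
\begin{equation}\label{eq:slow}
\iint p\le C\iint\chi p+\frac Cm.
\end{equation}
By \eqref{eq:plimit} we have $\iint\chi p\le e^p$, and so $\iint p_\infty\le Ce^p+C/m$.

For the density, test both equations with $\psi=\cosh x_1$, which is allowed because the supports are uniformly bounded. Since $\Delta\psi=\psi$ and $u^m\le up$, on $I_j$ we have
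\[
\frac d{dt}\int\psi(u-u_\infty)\le\mu\int\psi(u-u_\infty)-\chi\int\psi up.
\]
Thus $\iint\chi up\le Ce^u$, and \eqref{eq:elem} and \eqref{eq:slow} give $\iint p\le Ce^u+C/m$. Testing with $1$ instead gives
\[
\frac d{dt}\int(u-u_\infty)=\mu\int(u-u_\infty)+\int p_\infty-(1+\chi)\int up.
\]
It follows that $\iint p_\infty\le Ce^u+2\iint p\le Ce^u+C/m$.

Combining these two bounds on $\iint p_\infty$ with \eqref{eq:plimit} and \eqref{eq:aux}, we find
\[
\min\{E_m^u,E_m^p\}\ge c\,2^{-j}m^{-1/2}-C\ell_m\qquad\text{for }m=\eta_j^{-2}.
\]
The right side exceeds $\delta(m)m^{-1/2}$ for every $j$, provided each $\eta_j$ is chosen small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}(ii)]
We choose a datum whose maximum is attained on a large set with many thin gaps. The gaps keep the pressure small at the time of saturation.

For $j\ge10$, let $\psi_j:\R\to[0,1]$ be smooth and $1$-periodic, with $\|\psi_j\|_{C^2}\le Cj^4$. We require $\psi_j=1$ where $\dist(\cdot,\mathbb Z)\le j^{-2}$ and $\psi_j=0$ where $\dist(\cdot,\mathbb Z)\ge2j^{-2}$. Let $\zeta\in C_c^\infty(\R^d;[0,1])$ equal $1$ on $U=[0,1]^d$, and set
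\[
f(x)=\zeta(x)\Big(1-\sum_{j\ge10}8^{-j}\psi_j(2^jx_1)\Big),\qquad u^0=f/2.
\]
Then $f\in C_c^2$, and the set $S=U\cap\{f=1\}$ has measure at least $1-\sum_{j\ge10}4j^{-2}>1/2$. Up to time $t_0=\log2$, the solution of \eqref{eq:HS} is $(e^tf/2,0)$. In particular, $u_\infty(t_0)=f$.

Let $w=u_m(t_0)^m$. We claim that $\|\nabla w\|_{L^2}\le C$. To see this, approximate $u^0$ by smooth positive data that are at most $3/4$ and bounded in $C^2$. For $m\ge3$, the corresponding classical solutions $v$ have $|\nabla_{x,t}v(0)|\le C$. Lemma \ref{lem:shift} and the equation give $\|\Delta v^m(t_0)\|_{L^1}\le C$. Hence $\int|\nabla v^m|^2=-\int v^m\Delta v^m\le C$ at time $t_0$, and the claim follows in the limit.

We may assume that $\|u_m(t_0)-f\|_{L^1}\le\ell_m$, since otherwise there is nothing to prove. Choose $j$ with $m^{-1/2}\le8^{-j}<8m^{-1/2}$, and let
\[
F=\{x\in U:\dist(2^jx_1,\mathbb Z)\le j^{-2}\}.
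\]
On $F$ we have $f\le1-m^{-1/2}$. The part of $F$ where $u_m(t_0)>1-\frac12m^{-1/2}$ therefore has measure at most $2\sqrt m\,\ell_m$, while $w\le e^{-\sqrt m/2}$ on the rest of $F$. Thus $\int_Fw\le C\sqrt m\,\ell_m$.

In the $x_1$ direction, $F$ occupies a fraction $2j^{-2}$ of each dyadic interval of length $2^{-j}$. The fundamental theorem of calculus on these intervals gives
\[
\int_Uw\le j^2\int_Fw+2^{-j}\int_U|\partial_{x_1}w|\le Cm^{-1/6}.
\]
By Chebyshev's inequality, $w\le4Cm^{-1/6}$ on a subset of $S$ of measure at least $1/4$. On this subset $u_\infty(t_0)=1$, whereas $u_m(t_0)=w^{1/m}\le1-\ell_m/7$ for large $m$. We conclude that $E_m^u\ge\ell_m/28$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}(iii)]
The set $S=\{0<p_\infty<1/4\}\subset Q_T$ has positive measure. Otherwise the compactly supported function $\min\{p_\infty,1/4\}$ would have zero spatial gradient, and $p_\infty$ would vanish. Since $v_m^m\to p_\infty$ in $L^1$, for large $m$ we have $v_m^m\le1/2$ on at least half of $S$. There $v_\infty-v_m\ge1-2^{-1/m}\ge1/(2m)$. Hence $TE_m^u\ge|S|/(4\Lambda m)$.
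\end{proof}

\end{document}
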